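\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\iy}{\infty}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\vect}{vec}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof of the realignment threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubrun and Nechita proved that the realignment criterion stops detecting the entanglement of a random induced state on $\C^d \otimes \C^d$ when the ancilla dimension crosses $(8/3\pi)^2d^2$. We give a short proof of their theorem which involves no combinatorics. Lindeberg's replacement method gives the mean of the trace norm of the realigned state, and one application of L\'evy's lemma gives both tail bounds. Below the threshold, the bound on the exceptional probability is improved to $C\exp(-cd^2)$.
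\end{abstract}

\maketitle

\section*{Introduction}

The realignment criterion \cite{cwu,rud} certifies that a bipartite state $\rho$ is entangled when a certain rearrangement $\rho^R$ of its entries has trace norm larger than $1$. One way to measure its power is to try it on the state that a random pure state of $\C^d \otimes \C^d \otimes \C^s$ induces on the first two factors. Aubrun and Nechita \cite{an} found that, for large $d$, the outcome changes abruptly at $s=(8/3\pi)^2d^2$.

Their proof is the only one we know of. It finds the asymptotics of all the moments of a realigned Wishart matrix, and bounds their variances, by a graphical Wick calculus, a cancellation between permutations and the theory of non-crossing partitions. Two concentration arguments follow. For small $s$ they use tail bounds for Gaussian polynomials, and for large $s$ an extension of an inequality from \cite{asy} about gauges of convex sets of states.

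The proof given here rests on two observations. First, in a basis of Hermitian matrices, a centered realigned Wishart matrix is a sum of $s$ independent real matrices whose entries are uncorrelated and have variance $1$. Replacing the summands one at a time by Gaussian matrices hardly changes the expected trace norm, and so $8/3\pi$ comes from a matrix with i.i.d.\ entries. Second, $\|\rho^R\|_1$ is a $2d$-Lipschitz function of the underlying pure state. This crude bound gives enough concentration for every $s$. The outside input consists of three textbook facts, listed in Section \ref{sec:facts}.

The ingredients have a history. The replacement method is Lindeberg's \cite{lin}. It was applied to resolvents by Chatterjee \cite{cha}, and to whole matrix summands in \cite{cdbbt}. General comparison theorems between independent sums and Gaussian matrices are proved in \cite{bvh,tro}. We need much less, and prove it from scratch. The resemblance between random superoperators and real Gaussian matrices was put forward as a conjecture in \cite{bcsz}. A central limit theorem for sums $\sum_a Y_a \otimes \overline{Y_a}$ with Hermitian $Y_a$ was obtained by the moment method in \cite{lsy}. Finally, the plan of locating a threshold by a Gaussian comparison followed by concentration on the sphere is that of \cite{asy}, where the comparison is of a different kind.

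Section \ref{sec:background} fixes notation and states the threshold theorem (Theorem \ref{thm:main}). Section \ref{sec:wishart} states an estimate for Wishart matrices (Theorem \ref{thm:mean}), from which the threshold is deduced in Section \ref{sec:threshold}. The replacement argument is in Section \ref{sec:lindeberg}, and is used to prove Theorem \ref{thm:mean} in Section \ref{sec:proof-mean}. Section \ref{sec:real} is a complement on non-integer $s$.

\section{Background and statement of the theorem} \label{sec:background}

\subsection{Realignment}

We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\iy$ for the trace, Hilbert--Schmidt and operator norms. The realignment of an operator $M$ on $\C^d \otimes \C^d$ is the $d^2 \times d^2$ matrix with entries $(M^R)_{ik,jl}=M_{ij,kl}$. Equivalently, realignment is the linear map such that
\begin{equation} \label{eq:product}
(H \otimes H')^R = \vect(H)\vect(H')^{\mathsf T},
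\end{equation}
where $\vect(H) \in \C^{d^2}$ is the column listing the entries of $H$. In particular $\Id^R$ has rank one, and $\|\Id^R\|_1=\|\Id^R\|_\iy=d$. Since realignment only permutes entries, the Cauchy--Schwarz inequality gives
\begin{equation} \label{eq:cs}
\|M^R\|_1 \leq d\|M^R\|_2 = d\|M\|_2 .
\end{equation}

\subsection{Induced states}

Let $d,s$ be positive integers. We view a vector $\psi \in \C^{d^2} \otimes \C^s$ as a $d^2 \times s$ matrix, so that tracing out $\C^s$ gives $\rho=\psi\psi^*$. The induced measure $\mu_{d^2,s}$ is the law of $\rho$ when $\psi$ is uniform on the sphere $\{\|\psi\|_2=1\}$.

\begin{theorem} \label{thm:main}
Let $\gamma=(8/3\pi)^2$ and $\e>0$. There are $c(\e),C(\e)>0$ such that, for all $d$ and $s$, a random state $\rho$ with law $\mu_{d^2,s}$ satisfies
\begin{enumerate}
\item $\P(\|\rho^R\|_1 > 1) \geq 1-C(\e)\exp(-c(\e)d^2)$ if $s \leq (\gamma-\e)d^2$;
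\item $\P(\|\rho^R\|_1 \leq 1) \geq 1-C(\e)\exp(-c(\e)s)$ if $s \geq (\gamma+\e)d^2$.
\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{an} is the same statement with $\max(s,d^{1/4})$ in place of $d^2$ in the first exponent. It follows from the above, because $\max(s,d^{1/4}) \leq d^2$ in that range.

\subsection{Three classical facts} \label{sec:facts}

A real (or complex) \emph{Ginibre matrix} is a matrix with i.i.d.\ real (or complex) standard Gaussian entries.

\smallskip
\noindent (F1) \emph{L\'evy's lemma} \cite[Theorem 5.1.4]{ver}. Let $f$ be $L$-Lipschitz, for the Euclidean distance, on the unit sphere of $\R^N$ with its uniform measure. Then $\P(|f-\E f| \geq u) \leq 2\exp(-c_0Nu^2/L^2)$ for all $u>0$, where $c_0>0$ is an absolute constant.

\smallskip
\noindent (F2) \emph{The norm of a Ginibre matrix.} A real or complex $n \times n$ Ginibre matrix $G$ satisfies $\E\|G\|_\iy^p \leq C_p n^{p/2}$ for every $p \geq 1$. This is the integrated form of \cite[Theorem 4.4.5]{ver}.

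\smallskip
\noindent (F3) \emph{The Marchenko--Pastur theorem for square matrices} \cite{mp}, \cite[Chapter 3]{bs}. For a real $n \times n$ Ginibre matrix $G$, the expected empirical distribution of the singular values of $G/\sqrt n$ converges weakly to the law with density $\frac1\pi\sqrt{4-x^2}$ on $[0,2]$.

\section{Trace norm of realigned Wishart matrices} \label{sec:wishart}

From now on $G$ is a real $d^2 \times d^2$ Ginibre matrix. The distributions in (F3) all have second moment $1$, so their first moments converge as well:
\begin{equation} \label{eq:kappa}
\kappa_d := \frac{\E\|G\|_1}{d^3} \xrightarrow[d \to \iy]{} \frac1\pi\int_0^2 x\sqrt{4-x^2}\,dx = \frac{8}{3\pi} = \sqrt\gamma .
\end{equation}

Let $X$ be a complex $d^2 \times s$ Ginibre matrix and let $W_{d^2,s}=XX^*$ be the associated Wishart matrix. The next result, whose proof is postponed to Section \ref{sec:proof-mean}, says that after centering and realignment it has nearly the same expected trace norm as $\sqrt s\,G$.

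\begin{theorem} \label{thm:mean}
There is an absolute constant $C$ such that, for all $d,s \geq 1$,
\[ \left| \E\|(W_{d^2,s}-s\Id)^R\|_1 - \kappa_d d^3 s^{1/2} \right| \leq C d^3 s^{1/3} . \]
\end{theorem}

\section{From the mean to the threshold: proof of Theorem \ref{thm:main}} \label{sec:threshold}

Put $m(d,s)=\E\|\rho^R\|_1$, where $\rho$ has law $\mu_{d^2,s}$. The matrix $X/\|X\|_2$ is uniform on the sphere and independent of $\|X\|_2$, and $\E\|X\|_2^2=d^2s$. Therefore
\begin{equation} \label{eq:polar}
m(d,s)=\frac{\E\|W_{d^2,s}^R\|_1}{d^2s} .
\end{equation}
Since $\|s\Id^R\|_1=sd$, Theorem \ref{thm:mean} gives
\begin{equation} \label{eq:mean}
\left| m(d,s)-\kappa_d\frac{d}{\sqrt s} \right| \leq \frac{C}{s^{1/6}} \cdot \frac{d}{\sqrt s}+\frac1d .
\end{equation}
Moreover, for a positive integer $k$, the matrix $W_{d^2,ks}$ is a sum of $k$ copies of $W_{d^2,s}$. By \eqref{eq:polar} and the triangle inequality,
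\begin{equation} \label{eq:monotone}
m(d,ks) \leq m(d,s) .
\end{equation}

\begin{lemma} \label{lem:concentration}
For all $d,s \geq 1$ and $u>0$,
\[ \P\left( \left| \|\rho^R\|_1-m(d,s) \right| \geq u \right) \leq 2\exp(-c_0su^2/2) . \]
\end{lemma}

\begin{proof}
If $\|\psi\|_2=\|\phi\|_2=1$, then by \eqref{eq:cs},
\[ \|(\psi\psi^*-\phi\phi^*)^R\|_1 \leq d\,\|\psi(\psi-\phi)^*+(\psi-\phi)\phi^*\|_2 \leq 2d\,\|\psi-\phi\|_2 . \]
Apply (F1) to $\psi \mapsto \|(\psi\psi^*)^R\|_1$, with $L=2d$ and $N=2d^2s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each part we may discard finitely many pairs $(d,s)$, at the cost of increasing $C(\e)$.

(1) We may assume $\e<\gamma$. Set $\eta=\frac12(\sqrt\gamma-\sqrt{\gamma-\e})$. For $s \leq (\gamma-\e)d^2$, inequality \eqref{eq:mean} gives
\[ \frac{\sqrt s}{d}\left(m(d,s)-1\right) \geq \kappa_d-\sqrt{\gamma-\e}-\frac{C}{s^{1/6}}-\frac1d . \]
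Here $d \geq \sqrt s$, so by \eqref{eq:kappa} there is an integer $k=k(\e)$ such that the right-hand side is at least $\eta$ whenever $k \leq s \leq (\gamma-\e)d^2$. If $s<k$, we apply this to $ks$ and use \eqref{eq:monotone}. This is allowed as soon as $k^2 \leq (\gamma-\e)d^2$. Hence all but finitely many pairs with $s \leq (\gamma-\e)d^2$ satisfy
\[ m(d,s) \geq 1+\frac{\eta d}{\sqrt{ks}} . \]
Lemma \ref{lem:concentration} then gives $\P(\|\rho^R\|_1 \leq 1) \leq 2\exp(-c_0\eta^2d^2/(2k))$.

(2) If $d=1$ then $\|\rho^R\|_1=1$ always, so let $d \geq 2$. Choose $\eta>0$ with
\[ 1-\eta>\max\left(1/2,\sqrt{\gamma/(\gamma+\e)}\right). \]
In an infinite sequence of distinct pairs with $s \geq (\gamma+\e)d^2$ we have $s \to \iy$, and along a subsequence $d$ either is constant or tends to infinity. By \eqref{eq:mean} and \eqref{eq:kappa}, the upper limit of $m(d,s)$ along this subsequence is at most $1/2$ in the first case, and at most $\sqrt{\gamma/(\gamma+\e)}$ in the second. So $m(d,s) \leq 1-\eta$ for all but finitely many pairs, and Lemma \ref{lem:concentration} gives $\P(\|\rho^R\|_1>1) \leq 2\exp(-c_0\eta^2s/2)$.
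\end{proof}

\section{Lindeberg's method for the trace norm} \label{sec:lindeberg}

\begin{proposition} \label{prop:lindeberg}
Let $A$ and $B$ be random real $n \times n$ matrices whose entries have the same means and the same covariances, and suppose that $\beta=\E\|A\|_\iy^3+\E\|B\|_\iy^3$ is finite. Let $A_1,\dots,A_s$ be copies of $A$ and $B_1,\dots,B_s$ be copies of $B$, all independent. Then
\[ \big| \E\|A_1+\dots+A_s\|_1-\E\|B_1+\dots+B_s\|_1 \big| \leq n(\beta s)^{1/3} . \]
\end{proposition}

\begin{proof}
For $t>0$ and a real $n \times n$ matrix $M$ with singular values $\sigma_1,\dots,\sigma_n$, let
\[ \varphi_t(M)=\frac1n\sum_{j=1}^n\frac{t^2}{t^2+\sigma_j^2} \in [0,1] . \]
Since $\int_0^\iy \frac{\sigma^2}{t^2+\sigma^2}\,dt=\frac\pi2\sigma$ for $\sigma \geq 0$, we have
\begin{equation} \label{eq:integral}
\|M\|_1=\frac{2n}{\pi}\int_0^\iy \left(1-\varphi_t(M)\right)dt .
\end{equation}

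Fix $t$, and set
\[ J_M=\frac1t\begin{pmatrix} 0 & M \\ -M^{\mathsf T} & 0 \end{pmatrix}, \qquad K_M=(\Id+J_M)^{-1} . \]
The matrix $J_M$ is real and skew-symmetric, with eigenvalues $\pm i\sigma_j/t$. Hence $\|K_M\|_\iy \leq 1$ and $\varphi_t(M)=\frac1{2n}\tr K_M$. For another real matrix $V$, using the identity $K_{M+V}=K_M-K_MJ_VK_{M+V}$ three times gives
\[ K_{M+V}=K_M-K_MJ_VK_M+(K_MJ_V)^2K_M-(K_MJ_V)^3K_{M+V} . \]
For fixed $M$, the first three terms are polynomials of degree at most $2$ in the entries of $V$, so they have the same expectation for $V=A$ as for $V=B$. The last term has operator norm at most $\|V\|_\iy^3/t^3$. Taking normalized traces, we get
\[ \left| \E\varphi_t(M+A)-\E\varphi_t(M+B) \right| \leq \beta/t^3 . \]

Apply this conditionally on $M=A_1+\dots+A_{a-1}+B_{a+1}+\dots+B_s$ to exchange $A_a$ for $B_a$, and sum over $a=1,\dots,s$. As $0 \leq \varphi_t \leq 1$, we obtain
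\[ \left| \E\varphi_t(A_1+\dots+A_s)-\E\varphi_t(B_1+\dots+B_s) \right| \leq \min(1,\beta s/t^3) . \]
The integral of the right-hand side over $t>0$ is $\frac32(\beta s)^{1/3}$. The result follows from \eqref{eq:integral}, since $3/\pi<1$.
\end{proof}

\section{Proof of Theorem \ref{thm:mean}} \label{sec:proof-mean}

We first pass to real matrices, by means of the usual correlation matrix (see e.g.\ \cite{knppz}). Let $(H_p)_{1 \leq p \leq d^2}$ be a Hilbert--Schmidt orthonormal basis of the real space of Hermitian $d \times d$ matrices. A Hermitian operator $M$ on $\C^d \otimes \C^d$ expands as
\[ M=\sum_{p,q}T(M)_{pq}\,H_p \otimes H_q, \qquad T(M)_{pq}=\tr\left[M(H_p \otimes H_q)\right] \in \R . \]
By \eqref{eq:product}, $M^R=U\,T(M)\,U^{\mathsf T}$, where $U$ is the unitary matrix with columns $\vect(H_p)$. Thus $M^R$ and the real matrix $T(M)$ have the same singular values.

Let $g$ be a standard complex Gaussian vector in $\C^d \otimes \C^d$, and put
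\[ A=T(gg^*-\Id). \]
The columns of $X$ are independent copies of $g$, so $T(W_{d^2,s}-s\Id)$ is a sum of $s$ independent copies of $A$. We check that Proposition \ref{prop:lindeberg} applies with $B=G$.

\smallskip
\emph{Means and covariances.} For a Hermitian operator $H$ on $\C^d \otimes \C^d$ with eigenvalues $\lambda_j$, let $\xi(H)=\tr[(gg^*-\Id)H]$. By unitary invariance of $g$, this variable has the law of $\sum_j\lambda_j(|g_j|^2-1)$. The $|g_j|^2$ are independent with mean $1$ and variance $1$, so $\E\xi(H)=0$ and $\E\xi(H)^2=\tr H^2$. By polarization, $\E\xi(H)\xi(H')=\tr HH'$. The entries $A_{pq}=\xi(H_p \otimes H_q)$ are therefore centered and uncorrelated with variance $1$, like those of $G$.

\smallskip
\emph{Third moments.} Arrange the coordinates $g_{ij}$ of $g$ in a $d \times d$ complex Ginibre matrix $Y$. The $(ik,jl)$ entry of $(gg^*)^R$ is $g_{ij}\overline{g_{kl}}$, which means that $(gg^*)^R=Y \otimes \overline Y$. Hence
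\[ \|A\|_\iy=\|Y \otimes \overline Y-\Id^R\|_\iy \leq \|Y\|_\iy^2+d . \]
By (F2), applied to $Y$ with $p=6$ and to $G$ with $p=3$, we get $\beta \leq C^3d^3$ for an absolute constant $C$.

\smallskip
A sum of $s$ independent copies of $G$ has the law of $\sqrt s\,G$. So Proposition \ref{prop:lindeberg}, with $n=d^2$, yields
\[ \left| \E\|(W_{d^2,s}-s\Id)^R\|_1-\sqrt s\,\E\|G\|_1 \right| \leq d^2(C^3d^3s)^{1/3}=Cd^3s^{1/3} . \]
This proves Theorem \ref{thm:mean}, and with it Theorem \ref{thm:main}. \qed

\section{Non-integer values of the parameter} \label{sec:real}

So far $s$ has been an integer, as it is in the proofs of \cite{an}. With $n=d^2$, one can also define $\mu_{n,s}$ for real $s \geq n$ by the density $Z_s^{-1}(\det\rho)^{s-n}$, where $Z_s$ equals $\Gamma(ns)^{-1}\prod_{j=0}^{n-1}\Gamma(s-j)$ up to a factor depending only on $n$ \cite{zs}. Only part (2) of Theorem \ref{thm:main} concerns this range, and it extends as follows.

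Write $s=k+\theta$, with $k$ an integer and $0 \leq \theta<1$, and let $\mathcal D=\{\rho : \|\rho^R\|_1>1\}$. H\"older's inequality gives
\[ \mu_{n,s}(\mathcal D) \leq \frac{Z_k^{1-\theta}Z_{k+1}^{\theta}}{Z_s}\,\mu_{n,k}(\mathcal D)^{1-\theta}\mu_{n,k+1}(\mathcal D)^{\theta} . \]
Since $0<(\log\Gamma)''(x) \leq 2/x$ for $x \geq 1$, the second derivative of $s \mapsto \log Z_s$ is at most $\sum_{j=1}^n 2/j \leq 2\log(en)$. The fraction above is therefore at most $(en)^{1/4} \leq (es)^{1/4}$. This factor is absorbed by the exponential bound that part (2), with $\e=1-\gamma$, provides for $k$ and $k+1$.

\begin{thebibliography}{99}

\bibitem{an} G. Aubrun and I. Nechita, \emph{Realigning random states}, J. Math. Phys. 53 (2012), 102210; arXiv:1203.3974.

\bibitem{asy} G. Aubrun, S. J. Szarek and D. Ye, \emph{Entanglement thresholds for random induced states}, Comm. Pure Appl. Math. 67 (2014), 129--171; arXiv:1106.2264.

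\bibitem{bs} Z. Bai and J. W. Silverstein, \emph{Spectral analysis of large dimensional random matrices}, 2nd ed., Springer, 2010.

\bibitem{bvh} T. Brailovskaya and R. van Handel, \emph{Universality and sharp matrix concentration inequalities}, Geom. Funct. Anal. 34 (2024); arXiv:2201.05142.

\bibitem{bcsz} W. Bruzda, V. Cappellini, H.-J. Sommers and K. \.Zyczkowski, \emph{Random quantum operations}, Phys. Lett. A 373 (2009), 320--324; arXiv:0804.2361.

\bibitem{cha} S. Chatterjee, \emph{A generalization of the Lindeberg principle}, Ann. Probab. 34 (2006), 2061--2076; see also \emph{A simple invariance theorem}, arXiv:math/0508213.

\bibitem{cdbbt} C.-F. Chen, A. M. Dalzell, M. Berta, F. G. S. L. Brand\~ao and J. A. Tropp, \emph{Sparse random Hamiltonians are quantumly easy}, Phys. Rev. X 14 (2024), 011014; arXiv:2302.03394.

\bibitem{cwu} K. Chen and L.-A. Wu, \emph{A matrix realignment method for recognizing entanglement}, Quantum Inf. Comput. 3 (2003), 193--202.

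\bibitem{knppz} R. Kukulski, I. Nechita, {\L}. Pawela, Z. Pucha{\l}a and K. \.Zyczkowski, \emph{Generating random quantum channels}, J. Math. Phys. 62 (2021), 062201; arXiv:2011.02994.

\bibitem{lsy} C. Lancien, P. Oliveira Santos and P. Youssef, \emph{Limiting spectral distribution of random self-adjoint quantum channels}, arXiv:2311.12368.

\bibitem{lin} J. W. Lindeberg, \emph{Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung}, Math. Z. 15 (1922), 211--225.

\bibitem{mp} V. A. Marchenko and L. A. Pastur, \emph{Distribution of eigenvalues for some sets of random matrices}, Math. USSR-Sb. 1 (1967), 457--483.

\bibitem{rud} O. Rudolph, \emph{Further results on the cross norm criterion for separability}, Quantum Inf. Process. 4 (2005), 219--239.

\bibitem{tro} J. A. Tropp, \emph{Universality laws for random matrices via exchangeable counterparts}, arXiv:2603.05803.

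\bibitem{ver} R. Vershynin, \emph{High-dimensional probability}, 1st ed., Cambridge University Press, 2018.

\bibitem{zs} K. \.Zyczkowski and H.-J. Sommers, \emph{Induced measures in the space of mixed quantum states}, J. Phys. A 34 (2001), 7111--7125.

\end{thebibliography}

\end{document}
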